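\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[UKenglish]{babel}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem*{theorem*}{Theorem}
\newtheorem*{fact*}{Fact}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem*{example*}{Example}
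\newtheorem*{remarks*}{Remarks}
\newtheorem{claim}{Claim}[subsection]

\title{On reducible definable representations of algebraic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the definable tensor product theorem from irreducible modules to all modules of finite Morley rank for a semisimple algebraic group in positive characteristic. The main step is that enveloping rings are definable. The method also linearises irreducible modules for groups which are only assumed to have a big cell.
\end{abstract}

\section{Introduction}

Steinberg's tensor product theorem \cite{St} describes the irreducible rational representations of a semisimple group in characteristic $p$. Borel and Tits \cite{BT} showed that rationality may be dropped. Deloro \cite{De} conjectured that even linearity may be dropped, provided the module has finite Morley rank. He proved this for $\SL_2(\K)$ in characteristic $\neq 2,3$ and modules of rank at most $4\rk\K$, extending \cite{CD}. The strongest result known to us is the following.

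\begin{fact*}[{not used; Borovik, \cite[Theorem 4]{Bo}}]
Let $G$ be a connected algebraic group over an algebraically closed field $\K$ of characteristic $p$. Suppose that $G$ acts definably, faithfully and irreducibly on an elementary abelian $p$-group $V$ of finite Morley rank. Then $V$ is a finite-dimensional $\K[G]$-module. If $G$ is simple, then $V$ is a tensor product of irreducible rational representations of its simply connected cover, twisted by definable automorphisms of $\K$.
\end{fact*}

All these results concern irreducible modules. In characteristic $p$ a module is far from determined by its composition factors, and a reducible one need not be linear at all (\S\ref{s:reducible}). We remove the irreducibility assumption; the precise statement is Theorem \ref{t:A} in \S\ref{s:results}.

\begin{theorem*}
Let $V$ be any module of finite Morley rank for a semisimple algebraic group $G$ in positive characteristic. Then $[G,V]$ is a definable quotient of a rational module twisted by definable field automorphisms, and $V/C_V(G)$ embeds definably into such a module.
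\end{theorem*}

\subsection{Ranked Groups and Modules}

Groups, fields and actions are definable in a fixed universe of finite Morley rank. Our general references are \cite{BN,ABC}. A \emph{$G$-module} is a definable abelian group with a definable action of $G$; it need not be connected. It is \emph{irreducible} if it is infinite and has no proper infinite definable submodule. It is \emph{simple} if it is infinite and has no $G$-invariant subgroup other than $0$ and itself. A \emph{good torus} is a definable divisible abelian group in which every definable subgroup is the definable hull of its torsion.

\begin{fact}[Macintyre, Zilber; {\cite[\S\S5.4, 8.1, 9.1]{BN}}]\label{f:zilber}\
\begin{enumerate}
\item Let $G$ be connected and let $v$ lie in a $G$-module. The group generated by the $(g-1)v$ is definable, and its elements are sums of boundedly many terms $\pm(g-1)v$. A group generated by definable connected subgroups is definable and is generated by finitely many of them.
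\item If a connected abelian group acts non-trivially on an irreducible module, then the module is the additive group of a definable field, on which the group acts by scalars.
\item An infinite definable field $\K$ is algebraically closed and has no proper infinite definable subring. In characteristic $p$, if $S\leq\K^\times$ is infinite, definable and connected, then every element of $\K$ is a sum of boundedly many elements of $S$.
\end{enumerate}
\end{fact}

\begin{fact}[Wagner, \cite{W1}]\label{f:wagner}
In a field $\K$ of finite Morley rank, possibly with extra structure, the model-theoretic algebraic closure of any set of parameters is an elementary substructure. In characteristic $p$, the group $\K^\times$ is a good torus; hence so is every definable connected subgroup of a finite product of such groups \cite[\S I.4]{ABC}.
\end{fact}

\begin{fact}[Poizat, \cite{Po}]\label{f:poizat}
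If $\K$ has finite Morley rank and characteristic $p$, then every infinite simple definable subgroup of $\GL_n(\K)$ is isomorphic to an algebraic group.
\end{fact}

For a $G$-module $V$, the \emph{enveloping ring} $R_G$ is the subring of $\End(V)$ generated by $G$. The \emph{augmentation ideal} $I_G$ is the additive group generated by the $g-1$. For each $n$, the sums of at most $n$ terms $\pm g$ form an interpretable set. A subset of $R_G$ is called \emph{definable} if it is a definable subset of one of these sets. Finite sums and translates of definable subsets are definable.

Let $W_m(\K)$ be the ring of Witt vectors of length $m$ over an infinite definable field $\K$ of characteristic $p$, so that $W_1(\K)=\K$. A $G$-module is \emph{linear over $W_m(\K)$} if it is a definable $W_m(\K)$-module of finite length on which $G$ acts linearly. Such a module is a direct sum of groups $W_j(\K)$, and its linear automorphisms form an affine algebraic group over $\K$ \cite{Gr}. A \emph{rational} action is a morphism to that group.

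\subsection{On Reducible Modules}\label{s:reducible}

McNinch \cite{Mc} showed that algebraic actions on vector groups need not be algebraically linear. Definable linearity fails too, already over a pure field.

\begin{example*}
Let $G=\SL_2(\K)$ and let $E$ be the Weyl module of highest weight $2p-2$. It satisfies $E=[G,E]$, and has a trivial submodule $\K$ with irreducible quotient $L$. Let $\pi:E\to V=E/\F_p$ be the quotient by the prime field of this submodule.

An additive $G$-endomorphism $a$ of $V$ induces one of $L=V/C_V(G)$. The latter is a scalar $\bar a\in\K$, as one sees on the highest weight line. The map $a\pi-\pi\bar a$ sends $E=[G,E]$ into $C_V(G)$, so it vanishes. Hence $\bar a$ preserves $\ker\pi=\F_p$. Thus $\End_G(V)=\F_p$, and $V$ is linear over no infinite field.
\end{example*}

So one cannot ask that $V$ be linear. One can ask that it be a quotient or a submodule of a linear module, once arbitrary trivial modules are set aside.

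\subsection{The Results and their Scope}\label{s:results}

Every semisimple group is a quotient of a simply connected one. We take the latter to be split over $\F_p$, so that field automorphisms act on it.

\begin{main}\label{t:A}
Let $\K$ be an infinite definable field of characteristic $p>0$, let $G=\G(\K)$ be semisimple and simply connected, and let $V$ be any $G$-module. Then there are definable automorphisms $\varphi_1,\dots,\varphi_r$ of $\K$, and $W_m(\K)$-modules $M$, $M^*$ of finite length with rational actions of $G^r$, with the following property. When $G$ acts on $M$ and $M^*$ through
\[\Delta(g)=(\varphi_1(g),\dots,\varphi_r(g)),\]
there are definable $G$-homomorphisms
\[M\twoheadrightarrow[G,V]\qquad\text{and}\qquad V/C_V(G)\hookrightarrow M^*.\]
If $pV=0$, one may take $m=1$. If $V$ is irreducible and non-trivial, it is definably isomorphic to a tensor product of irreducible rational $G$-modules twisted by the $\varphi_i$.
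\end{main}

The last sentence is Deloro's conjecture in characteristic $p$, and is due to Borovik for simple $\G$. Theorem \ref{t:A} comes from a more general result. Say that a connected group $G$ has \emph{algebraic semisimple part} if its quotient by its connected soluble radical is a central product of quasi-simple algebraic groups over definable fields. This holds for connected soluble groups and for connected affine algebraic groups. It also holds for connected $K$-groups, that is, those whose infinite definable simple sections are algebraic (\cite[\S II.4]{ABC} and \cite{AC}).

\begin{main}\label{t:B}
Let $G$ be a connected group with algebraic semisimple part, such that $G/G'$ is divisible. Let $V$ be any $G$-module. Then $I_G$ is definable.

If $V$ has exponent $p^m$, then $R_G$ is definable. In that case there are definable $G$-homomorphisms $M\twoheadrightarrow[G,V]$ and $V/C_V(G)\hookrightarrow M^*$, where $M$ and $M^*$ are finite direct sums of modules linear over rings $W_m(\K_j)$, for definable fields $\K_j$.
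\end{main}

For simple modules we can dispense with any algebraic group. Say that $G$ has a \emph{big cell} in characteristic $p$ if it has definable connected subgroups $B=U\rtimes T$ and $B^-=U^-\rtimes T$ such that $B^-B$ is generic in $G$. Here $T$ is a good torus, and $U$, $U^-$ are definable nilpotent groups of $p$-power exponent.

\begin{main}\label{t:C}
Let $G$ be a connected group with a big cell in characteristic $p$. Then every faithful simple $G$-module of exponent $p$ is linear over a definable field. In particular, if $G$ is an infinite simple group and has a non-trivial module of exponent $p$, then $G$ is algebraic.
\end{main}

Borovik and Deloro \cite{BD} conjecture that a simple group with a faithful module of odd prime exponent is algebraic or of degenerate type. Theorem \ref{t:C} confirms this for groups with a big cell. We do not prove the conjecture in general; see the final remarks.

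\subsection{On the Method}

The argument has three steps.
\begin{itemize}
\item We bound the number of solutions $(i,j)$ of $p^i\kappa+p^j\lambda=\mu$, where $\kappa,\lambda,\mu$ are definable characters restricted to a large finite subgroup of a torus. The bound does not depend on the subgroup. This also settles the case of three non-trivial characters in the study of covariant bi-additive maps from \cite{CD,TN,De}.
\item A Poincar\'e--Birkhoff--Witt argument turns this bound into a definability theorem for soluble groups.
\item A highest weight argument passes from two opposite Borel subgroups to the whole group.
\end{itemize}

Studying a definable module through enveloping algebras of growing finite subgroups is Borovik's idea \cite{Bo}. Counting points of multiplicative subgroups over finite fields is Wagner's \cite{W2,HW}. Our treatment of divisible modules follows Loveys and Wagner \cite{LW}. The factorisation through $\Delta$ of a representation which is already linear is a definable version of results of Borel--Tits \cite{BT} and Seitz \cite{Se}.

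\section{General Tools}

\subsection{Abstract Tools 1: Enveloping Rings}

Let $V$ be a $G$-module and $X\leq R_G$ an additive subgroup. A \emph{base} for $X$ is a finite subset of $V$ on which no non-zero element of $X$ vanishes.

\begin{lemma}\label{l:base}
Let $G$ be connected. Every definable subgroup of $R_G$ has a base. Conversely, if $f\in R_G$ and $fI_Gf$ has a base, then $fI_Gf$ is definable; if moreover $V$ has finite exponent, so is $fR_Gf$.
\end{lemma}
\begin{proof}
The first assertion is the descending chain condition. For the second, list the base as $\bar v\in V^s$ and apply Fact \ref{f:zilber} to $f\bar v$. Every element of $fI_Gf$ agrees on $\bar v$ with a sum of boundedly many terms $\pm f(g-1)f$, hence equals that sum. Finally $fR_Gf=\Z f^2+fI_Gf$.
\end{proof}

\subsection{Abstract Tools 2: Tori and their Weights}

\begin{notation}
Fix a prime $p$ and let $k=\overline{\F_p}$. We identify $k$ with a subfield of each infinite definable field of characteristic $p$.
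\begin{itemize}
\item A \emph{torus} is a good torus $T$ without $p$-torsion.
\item $T_n$ is the finite group $\{t\in T:t^{p^n-1}=1\}$. The torsion subgroup of $T$ is $T_\infty=\bigcup_n T_n$.
\item A \emph{weight} is a non-trivial definable homomorphism $\nu:T\to\K_\nu^\times$, where $\K_\nu$ is a definable field of characteristic $p$.
\item Characters $T_n\to k^\times$ are written additively. The \emph{twists} of a weight $\nu$ are the characters $p^i\nu$ of $T_n$, for $i\in\Z/n\Z$.
\end{itemize}
\end{notation}

Let $N$ be a $T$-module of $p$-power exponent. By Fact \ref{f:zilber} it has a definable series in which each factor is either trivial of exponent $p$, or a field $\K_\nu$ on which $T$ acts through a weight $\nu$. The factors $\K_\nu$ are simple $\Z[T]$-modules. We fix such a series and call these finitely many $\nu$ the \emph{weights of $N$}. Two consequences will be used often.
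\begin{enumerate}
\item[(W1)] Each character of $T_n$ occurring in $k\otimes N$ is zero or a twist of a weight of $N$.
\item[(W2)] If an element of the augmentation ideal of $\Z[T]$ acts as the identity on $N$, then $N$ has finite length over $\Z[T]$. Indeed there are then no trivial factors.
\end{enumerate}

\begin{notation}\label{n:e}
Let $V$ be a $T$-module of $p$-power exponent. As $T$ is the definable hull of $T_\infty$, one has $C_V(T_n)=C_V(T)$ for all sufficiently divisible $n$. For such $n$ put
\[e=1-\frac1{|T_n|}\sum_{t\in T_n}t\in I_T,\qquad A=eR_T.\]
Then $e$ is an idempotent independent of $n$, and $(1-e)V=C_V(T)$. Hence $t-1=(t-1)e=e(t-1)$ for all $t\in T$.
\end{notation}

\begin{lemma}\label{l:conj}
Let $G$ be connected, $T\leq G$ a torus, and $V$ a $G$-module of $p$-power exponent. Put $R=R_G$ and $N=\langle T^G\rangle$. Then $ReR=I_NR$. If $eRe$ is definable, then so is $ReR$.
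\end{lemma}
\begin{proof}
Finitely many conjugates $g_iTg_i^{-1}$ generate $N$. Let $e_i=g_ieg_i^{-1}$. The elements $g$ with $g-1\in\sum_ie_iR$ form a subgroup, which contains $N$. Hence $I_NR\subseteq\sum_ie_iR\subseteq ReR$. Since $I_NR$ is a two-sided ideal containing $e$, these are equalities. Symmetrically $ReR=\sum_jRe_j$. Therefore
\[ReR=\sum_i e_i(ReR)=\sum_{i,j}e_iRe_j=\sum_{i,j}g_i(eRe)g_j^{-1}.\qedhere\]
\end{proof}

\subsection{Abstract Tools 3: Three Fields}

The next lemma is a weak form of the estimates in \cite{W2,HW}. We include a proof.

\begin{lemma}\label{l:size}
Let $\nu$ be a weight of a torus $T$. Then $\nu(T_\infty)$ generates $k$ as a ring. Moreover there are $\delta>0$ and $n_0$ such that $|\nu(T_n)|\geq p^{\delta n}$ whenever $n_0\mid n$.
\end{lemma}
\begin{proof}
Let $\K=\K_\nu$ and $S=\nu(T)$. There is $s$ such that each $a\in\K$ is the sum of a tuple of at most $s$ elements of $S$. Work in the structure $(\K,+,\cdot,S)$. By Fact \ref{f:wagner} the tuple can be chosen algebraic over $a$, and this remains true in every elementary extension. By compactness there is $h$ such that, for each $a$, some non-empty $\{a\}$-definable set of such tuples has at most $h$ elements.

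The Frobenius map is an automorphism of this structure. If $a\in\F_{p^n}$, its $n$th iterate permutes the finite set above. So with $c=h!$, every element of $\F_{p^n}$ is a sum of at most $s$ elements of $S\cap\F_{p^{cn}}$. In particular
\[(|S\cap\F_{p^{cn}}|+1)^s\geq p^n.\]

Let $Z=\ker\nu$. As $Z^\circ$ is divisible, torsion elements of $S$ lift to torsion elements of $T$. This gives the first assertion. Next, for $N=p^n-1$, the map $\nu(t)\mapsto t^N$ embeds $(S\cap\F_{p^n})/\nu(T_n)$ into $Z/Z^N$, which has order at most $|Z:Z^\circ|$. So the second assertion holds with $\delta=1/(2cs)$ and $n_0$ a large multiple of $c$.
\end{proof}

\begin{lemma}\label{l:count}
Let $\kappa,\lambda,\mu$ be weights of a torus $T$. There are $C$ and $n_0$ such that, whenever $n_0\mid n$, at most $C$ pairs $(i,j)\in(\Z/n\Z)^2$ satisfy
\[p^i\kappa+p^j\lambda=\mu\quad\text{on }T_n.\]
\end{lemma}
\begin{proof}
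Take $\delta$ and $n_0$ which satisfy Lemma \ref{l:size} for all three weights. Choose an integer $h>2/\delta$; we may assume $h\mid n_0$. Put $\ell=n/h$. On $T_n$, each of the three characters has order greater than $p^{2\ell}$.

Suppose there are more than $3h^2$ solutions. Cut $[0,n)^2$ into $h^2$ squares of side $\ell$; one of them contains four solutions. Replacing $\kappa$ and $\lambda$ by twists, we may assume that these satisfy $0\leq i,j<\ell$. Consider the four corresponding points $(x,y)=(p^i,p^j)$ of $\Z^2$. Any two of them satisfy
\[(x-x')\kappa+(y-y')\lambda=0.\]
If three are not collinear, then $\kappa$ is killed by a non-zero determinant of absolute value at most $p^{2\ell}$, which is impossible. So all four lie on a line $ax+by=c$ with integer coefficients.

If $a=0$, then $y$ is constant, so $\kappa$ is killed by some $x-x'$ with $0<|x-x'|<p^\ell$. This is impossible, and so is $b=0$. If $c=0$, then $j-i$ is constant, so $(p^r-1)\mu=0$ for some $0<r<\ell$, which is impossible again.

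Hence $abc\neq0$. In $ap^i+bp^j=c$, two of the three terms have the same $p$-adic valuation. Each of the three possibilities determines one of $i$, $j$, $j-i$, and then the equation determines $(i,j)$. So there are at most three solutions on the line, a contradiction.
\end{proof}

Only the lemma is needed later, but it has a consequence of independent interest. Under an additional assumption of infinite kernel, the fields below are shown to be isomorphic in \cite[Theorem 2.1]{De}, which builds on \cite{TN}.

\begin{theorem}\label{t:three}
Let $\K,\LL,\M$ be definable fields of characteristic $p$. Let $T$ be a connected group with non-trivial definable homomorphisms $\kappa,\lambda,\mu$ to $\K^\times,\LL^\times,\M^\times$. Let $\beta:\K\times\LL\to\M$ be non-zero, definable and bi-additive, with
\[\beta(\kappa(t)x,\lambda(t)y)=\mu(t)\beta(x,y)\qquad(t\in T).\]
Then $\beta$ is a finite sum of maps $c\,\varphi(x)\psi(y)$, where $c\in\M$ and $\varphi:\K\to\M$, $\psi:\LL\to\M$ are definable field isomorphisms.
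\end{theorem}
\begin{proof}
Replacing $T$ by its image in $\K^\times\times\LL^\times\times\M^\times$, we may assume that it is a torus. Let $q=p^n$ with $n_0\mid n$. The ring $\F_q\otimes\F_q\otimes\F_q\simeq\F_q^{\,n^2}$ acts on the definable covariant bi-additive maps, through the two arguments and the value. So $\beta=\sum\beta_{ij}$, where each $\beta_{ij}$ is definable, covariant, and satisfies
\[\beta_{ij}(ax,by)=a^{p^i}b^{p^j}\beta_{ij}(x,y)\qquad(a,b\in\F_q).\]
If $\beta_{ij}\neq0$, then $p^i\kappa+p^j\lambda=\mu$ on $T_n$. So the number of non-zero components is bounded, and we choose $n$ to maximise it.

A non-zero component $\gamma$ then splits no further at any multiple of $n$. Consequently
\[\{(a,c)\in\K\times\M:\ \gamma(ax,y)=c\,\gamma(x,y)\text{ for all }x,y\}\]
is the graph of a definable ring homomorphism whose domain contains $k$. By Fact \ref{f:zilber} it is an isomorphism $\varphi:\K\to\M$. The second variable gives $\psi$, and $\gamma(x,y)=\gamma(1,1)\varphi(x)\psi(y)$.
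\end{proof}

\subsection{Applied Tools: Modules for Soluble Groups}

In this subsection $B$ is a connected soluble group, and $V$ is a faithful $B$-module of exponent $p^m$. The following is well known.

\begin{lemma}\label{l:UT}
There is a definable $B$-series $V=V^0\geq\dots\geq V^d=0$ with factors of exponent $p$, with the following properties. The kernel $U$ of the action on the factors is nilpotent of $p$-power exponent. It contains $B'$ and all $p$-elements of $B$. Moreover $B=U\rtimes T$ for some torus $T$.
\end{lemma}
\begin{proof}
Choose a series whose factors have exponent $p$ and are finite or irreducible. The group $B$ centralises the finite factors, and $B'$ centralises the irreducible ones \cite[\S9.1]{BN}. By Facts \ref{f:zilber} and \ref{f:wagner}, $B/U$ is a torus.

A Carter subgroup of $B$ covers $B/U$ \cite[\S I.8]{ABC}, and hence so does its divisible part $T$ \cite[Theorem 6.8]{BN}. The $p$-torsion of the divisible nilpotent group $T$ is divisible. It lies in $U$, so it is trivial. Thus $T\cap U=1$.
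\end{proof}

Let $\fn$ be the ideal of $R_B$ generated by $p$ and $I_U$. It maps $V^i$ into $V^{i+1}$, so $\fn^d=0$. Let $T$ be any torus with $B=UT$, and let $e$, $A$ be as in Notation \ref{n:e}.

\begin{proposition}\label{p:soluble}
The group $R_Be$ is definable, and has finite length as a right $A$-module. In particular, taking $B=T$, the ring $A$ is definable and Artinian.
\end{proposition}
\begin{proof}
Write $R=R_B$ and $\bar R=k\otimes_\Z R$. For a character $\chi$ of $T_n$, let $\eps_\chi\in\bar R$ be the image of the corresponding idempotent of $k[T_n]$.

If $\eps_\chi\neq0$, then $\chi$ is zero or a twist of a weight of $V$. Indeed, otherwise the idempotent of $(\Z/p^m\Z)[T_n]$ attached to the Galois orbit of $\chi$ kills all factors of a $T$-series of $V$, and so it is zero in $R$.

Put
\[U_j=\{u\in U:(u-1)V^i\leq V^{i+j}\text{ for all }i\}\qquad(j\geq1),\]
where $V^i=0$ for $i\geq d$. These are definable normal subgroups of $B$, with $U_1=U$, $U_d=1$ and $[U_i,U_j]\leq U_{i+j}$. Each $U_j/U_{j+1}$ is a $T$-module of exponent $p$.

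From now on $n$ ranges over the multiples of an integer $n_0$. We choose $n_0$ to suit Notation \ref{n:e}, and to suit Lemma \ref{l:count} for all triples of weights of $V$ and of the $U_j/U_{j+1}$.

\begin{claim}\label{c:pbw}
There is $C$, independent of $n$, with the following property. For each non-zero character $\chi$ of $T_n$, at most $C$ characters $\chi'$ satisfy $\eps_{\chi'}\bar R\eps_\chi\neq0$.
\end{claim}
\begin{proof}
We may assume $\eps_\chi\neq0$. Let $\bar R_j$ be the $k$-span of the products
\[(u_1-1)\cdots(u_r-1)t,\qquad r\geq0,\quad t\in T,\quad u_i\in U_{j_i},\quad j_1+\dots+j_r\geq j.\]
This is a ring filtration with $\bar R_0=\bar R$ and $\bar R_d=0$. Let $\Gamma$ be the associated graded ring. The idempotents preserve the filtration, so it suffices to prove the claim with $\Gamma$ in place of $\bar R$.

The map $u\mapsto u-1$ induces a homomorphism $U_j/U_{j+1}\to\Gamma_j$, which is $T$-covariant for conjugation. Let $\fL$ be the $k$-span of all the images. The identity
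\[(u-1)(v-1)-(v-1)(u-1)=(uvu^{-1}v^{-1}-1)vu\]
shows that $\fL$ is a Lie subalgebra of $\Gamma$. Any product of $d$ elements of $\fL$ is zero.

Let $\Phi$ be the set of characters $\psi$ of $T_n$ which occur in $\fL$ and satisfy $\eps_{\chi+\psi}\neq0$. Then $|\Phi|$ is bounded independently of $n$ and $\chi$. To see this, set aside $\psi=0$ and $\psi=-\chi$. By (W1) the remaining elements give equations
\[\psi=p^i\alpha,\qquad p^i\alpha+p^l\lambda=p^j\nu,\]
where $\chi=p^l\lambda$ is fixed and $\alpha,\lambda,\nu$ belong to fixed finite sets of weights. Lemma \ref{l:count} bounds the number of pairs $(i-j,l-j)$, and such a pair determines $i$.

Choose a basis of $\fL$ made of $T_n$-eigenvectors. Order it totally, placing the vectors whose character lies outside $\Phi$ after all the others. By the spanning half of the Poincar\'e--Birkhoff--Witt theorem, $\Gamma\eps_\chi$ is spanned by the elements
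\[x_1\cdots x_r\,\eps_\chi\, t,\qquad x_1\leq\dots\leq x_r,\quad 0\leq r<d,\quad t\in T.\]
If $x$ has character $\psi\notin\Phi$, then $x\eps_\chi=\eps_{\chi+\psi}x=0$. So a non-zero element of this list involves only characters from $\Phi$. Under left multiplication by $T_n$, its character is $\chi$ plus a sum of fewer than $d$ elements of $\Phi$. This leaves at most $(1+|\Phi|)^d$ possibilities.
\end{proof}

\begin{claim}
The group $Y=eRe$ has a base.
\end{claim}
\begin{proof}
Let $T_n\times T_n$ act on $Y$ by left and right multiplication. The ring $(\Z/p^m\Z)[T_n\times T_n]$ is a product of local rings, each with maximal ideal $(p)$. The factors are indexed by the Galois orbits of pairs $(\chi',\chi)$, and $Y$ splits accordingly.

Since $e=1-\eps_0$ in $\bar R$, a non-zero component requires $\chi,\chi'\neq0$ and $\eps_{\chi'}\bar R\eps_\chi\neq0$. Such an orbit contains a pair in which $\chi$ is the restriction of a weight of $V$. By Claim \ref{c:pbw}, the number of non-zero components is therefore bounded. Choose $n$ to maximise it, and write $Y=Y_1\oplus\dots\oplus Y_s$. Each $Y_i$ remains a single component at every multiple $n'$ of $n$.

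Fix $i$, and let $\Lambda$ be the image of $\Z[T_\infty\times T_\infty]$ in $\End(Y_i)$. It is a directed union of finite local rings with maximal ideal $(p)$. So $\Lambda/p\Lambda$ is a field, which we embed in $k$. Let $\Lambda_0\leq\Lambda$ be the subring generated by left multiplications.

For each $n'$, the left copy of $T_{n'}$ maps to $\Lambda/p\Lambda$ through a twist of one of the finitely many weights of $V$. By the first assertion of Lemma \ref{l:size}, the image of $\Lambda_0$ contains every finite subfield of $k$. Hence $\Lambda=\Lambda_0+p\Lambda$. As $p$ is nilpotent, $\Lambda=\Lambda_0$.

So for $x\in Y_i$ and $t\in T_\infty$, there is $a\in\Z[T_\infty]$ with $xt=ax$. The definable group $\ker x\leq V$ is thus invariant under $T_\infty$, and therefore under its definable hull $T$. By (W2), $eV$ has a finite generating set $F$ over $\Z[T]$. If $x\in Y_i$ vanishes on $F$, it vanishes on $eV$, so $x=xe=0$.

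Finally, the projections $Y\to Y_i$ are given by elements of $\Z[T_n\times T_n]$. If $x\in Y$ vanishes on the finite set $T_nF$, then so do all its components. Hence $T_nF$ is a base.
\end{proof}

By Lemma \ref{l:base}, $eRe$ is definable. By Lemma \ref{l:conj}, so is $ReR$, and hence so is $Re=(ReR)e$. This is a $T$-module under right multiplication, on which $e$ acts as the identity. It has finite length by (W2).
\end{proof}

\section{Proofs of the Main Theorems}

\subsection{Notations and a Lemma}

\begin{notation}\label{n:cell}
In this subsection $G$ is connected and $V$ is a faithful $G$-module of exponent $p^m$. We suppose given connected soluble subgroups $B=U\rtimes T$ and $B^-=U^-\rtimes T$, decomposed as in Lemma \ref{l:UT} with the same torus $T$. We also suppose that $G$ is the union of finitely many translates $g_jB^-B$.

Put $R=R_G$, and keep $e$, $A$ and $\fn\leq R_B$ as above. An \emph{$(R,A)$-bimodule} is an abstract one: no definability is required. Its \emph{length} is its length as a right $A$-module.
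\end{notation}

\begin{lemma}\label{l:highest}
Let $N$ be an $(R,A)$-bimodule and $N_1\leq N$ an $(R_B,A)$-subbimodule of finite length. If $eN_1=N_1$, then $RN_1$ has finite length.
\end{lemma}
\begin{proof}
By Proposition \ref{p:soluble} applied to $B^-$, there are finitely many $x_i$ with $R_{B^-}e=\sum_ix_iA$. Since $R_BN_1=N_1=eN_1$, we obtain
\[RN_1=\sum_jg_jR_{B^-}R_BN_1=\sum_jg_jR_{B^-}eN_1=\sum_{i,j}g_jx_iN_1.\]
This is a finite sum of homomorphic images of the right $A$-module $N_1$.
\end{proof}

\subsection{Warming up: Groups with a Big Cell}\label{s:cell}

\begin{proof}[Proof of Theorem \ref{t:C}]
Let $V$ be a faithful simple module of exponent $p$. The $p$-elements of $B$ have bounded order by Lemma \ref{l:UT}, so $T$ has no $p$-torsion. Hence $U$ and $U^-$ are the subgroups given by that lemma. Finitely many translates of a generic set cover $G$, so we are in the setting of Notation \ref{n:cell}.

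\begin{claim}\label{c:nofixed}
$C_V(B)=0$.
\end{claim}
\begin{proof}
Let $V'<V$ be a proper definable subgroup containing $[U^-,V]$, as provided by Lemma \ref{l:UT}. By simplicity and the descending chain condition, some finite intersection $\bigcap_ih_iV'$ with $h_i\in G$ is zero.

Suppose that $B$ fixes $v$. Then $gv\in v+V'$ for all $g\in B^-B$. So $gv$ is constant as $g$ ranges over the generic set $\bigcap_ih_iB^-B$. Hence $C_G(v)$ is generic and equals $G$. By simplicity, $v=0$.
\end{proof}

\begin{claim}
$R$ is definable.
\end{claim}
\begin{proof}
We have $C_V(U)\neq0$. By Claim \ref{c:nofixed}, $e$ acts on $C_V(U)$ as the identity; in particular $e\neq0$. Take $j\geq0$ maximal such that $N_1=\fn^je$ is non-zero, where $\fn^0=R_B$. This is an $(R_B,A)$-subbimodule of $R_Be$, so it has finite length. Its elements map $V$ into $C_V(U)$, so $eN_1=N_1$.

By Lemma \ref{l:highest}, the non-zero left ideal $J=RN_1$ is a finite sum $\sum_iy_iA$. It is therefore definable, and has a base $F$. Suppose that $r\in R$ vanishes on all the sets $y_iF$. Then each $ry_i\in J$ is zero, so $rJ=0$. As $JV=V$ by simplicity, $r=0$. Thus $R$ has a base, and Lemma \ref{l:base} applies.
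\end{proof}

Let $D=\End_R(V)$, a division ring. By Jacobson's density theorem, a base for $R$ spans $V$ over $D$, and $R=\End_D(V)$. For a primitive idempotent $f$ of $R$, the module $V$ is then definably isomorphic to $Rf$. The latter is a finite-dimensional right vector space over the definable division ring $fRf$. This ring is infinite, so it is a field \cite[\S8.2]{BN}. Hence $V$ is linear.

Now let $G$ be simple, with a non-trivial module of exponent $p$. As $G$ is not nilpotent, it acts non-trivially on some irreducible section $N$. By connectedness, $N/C_N(G)$ has no non-zero fixed vector. So it is simple by Fact \ref{f:zilber}, and it is faithful. Thus $G$ is definably linear in characteristic $p$, and Fact \ref{f:poizat} applies.
\end{proof}

\subsection{The Enveloping Analysis}

\begin{proposition}\label{p:envelope}
Let $G$ be connected with algebraic semisimple part, and let $V$ be a faithful $G$-module of exponent $p^m$. There is a torus $T\leq G$ such that $G/\langle T^G\rangle$ is nilpotent of finite exponent and $R_GeR_G$ is definable.
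\end{proposition}
\begin{proof}
Let $\Sigma$ be the connected soluble radical of $G$. Write $\bar G=G/\Sigma$ as a central product of quasi-simple groups $S_i$ over fields $\K_i$. In each $S_i$ choose two opposite Borel subgroups, meeting in a maximal torus. Let $B$, $B^-$ and $H$ be the preimages in $G$ of the three corresponding products. They are definable, connected and soluble.

By Lemma \ref{l:UT}, write $H=U_H\rtimes T$, and let $U$, $U^-$ be the subgroups attached to $B$, $B^-$. Since $B=B'H$ and $B'U_H\leq U$, we have $B=U\rtimes T$. Likewise $B^-=U^-\rtimes T$. By the Bruhat decomposition, we are in the setting of Notation \ref{n:cell}.

The positive root subgroups of $\bar G$ lie in the image of $B'\leq U$. So every $\K_i$ has characteristic $p$. Then $H/\Sigma$ has no $p$-torsion, so $T$ covers it. Its conjugates generate $\bar G$, whence $G=\langle T^G\rangle\Sigma=\langle T^G\rangle U_H$. This gives the first assertion.

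\begin{claim}\label{c:fixed}
In any abstract left $R$-module, a vector fixed by $B$ is fixed by $G$.
\end{claim}
\begin{proof}
Let $x$ be fixed by $B$. The normal subgroup $\Sigma$ centralises $Rx$, so $\bar G$ acts on $Rx$. Consider the homomorphism $\SL_2(\K_i)\to S_i$ attached to a simple root. Write $u_a$ for the upper unitriangular matrices, and $w\in\SL_2(\F_p)$ for the usual Weyl element. Let $q=p^n$ with $n\geq d$.

Upper triangular matrices fix $x$. Summing over their cosets, we see that
\[x+\sum_{a\in\F_q}u_awx\]
is fixed by $\SL_2(\F_q)$. If $a_1,\dots,a_n$ is a basis of $\F_q$ over $\F_p$, then
\[\sum_{a\in\F_q}u_a=\prod_{j=1}^n\bigl(1+u_{a_j}+\dots+u_{a_j}^{p-1}\bigr).\]
Each $u_{a_j}$ acts as an element of $U$, so each factor acts as an element of $\fn$. Since $\fn^d=0$, the product is zero. Hence $w$ fixes $x$. The elements $w$, for the various simple roots, generate $\bar G$ together with the image of $B$.
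\end{proof}

\begin{claim}
Let $N$ be an $(R,A)$-bimodule and $N_0\leq N$ an $(R_B,A)$-subbimodule of finite length. Then $RN_0$ has finite length.
\end{claim}
\begin{proof}
We use induction on the length of $N_0\neq0$. Let $N_1\leq N_0$ be a minimal non-zero $(R_B,A)$-subbimodule. As $\fn$ is nilpotent, $\fn N_1=0$, so $U$ centralises $N_1$. Then $eN_1$ is a subbimodule, and it equals $N_1$ or $0$.

In the first case $RN_1$ has finite length by Lemma \ref{l:highest}. In the second, $T$ centralises $N_1$ as well, so $RN_1=N_1$ by Claim \ref{c:fixed}. In both cases we conclude by applying the induction hypothesis to the image of $N_0$ in $N/RN_1$.
\end{proof}

Take $N=Re$ and $N_0=R_Be$, which has finite length by Proposition \ref{p:soluble}. Then $Re$ is a finite sum $\sum_ix_iA$, so it is definable. Hence $eRe$ is definable, and so is $ReR$ by Lemma \ref{l:conj}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:B}]
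The hypotheses on $G$ pass to definable quotients. So on each module we consider, we may assume that the action is faithful.

\emph{Exponent $p^m$.} Take $T$ as in Proposition \ref{p:envelope}. The group $G/\langle T^G\rangle$ is nilpotent of finite exponent with divisible abelianisation, so it is trivial. By Lemma \ref{l:conj}, $I_G=ReR$. Thus $I_G$ and $R=\Z\cdot1+I_G$ are definable.

\emph{Arbitrary modules.} By Macintyre's theorem \cite[Theorem 6.7]{BN}, $V$ is the sum of a divisible submodule $D$ and finitely many submodules of prime power exponent. By Lemma \ref{l:base}, it suffices to find a base for $I_G$ on each summand. Only $D$ remains.

The connected group $G$ centralises each finite group $D[n]$. So every element of $I_G$ vanishes on the definable hull $D_0$ of the torsion of $D$. As $D/D_0$ is torsion-free and has finite rank, there is a finite set $F\subseteq D$ such that $D$ is the definable hull of $D_0\cup F$. Since kernels are definable, $F$ is a base.

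\emph{Linear modules.} Return to exponent $p^m$. The definable Artinian ring $A$ is a product of local rings $A_j$. Its ideals are finitely generated, hence definable. The residue field $\K_j$ of $A_j$ is infinite, of characteristic $p$, because its simple modules are the factors $\K_\nu$ of a $T$-series of $A$. So $\K_j$ is algebraically closed.

There is thus a canonical ring homomorphism $W_m(\K_j)\to A_j$ inducing the identity on $\K_j$ \cite[Chapter II]{Serre1}. It is given by
\[(a_0,\dots,a_{m-1})\mapsto\sum_ip^i\bigl[a_i^{p^{-i}}\bigr].\]
Here $[a]=b^{p^h}$, where $h$ is large and fixed and $b$ is any lift of $a^{p^{-h}}$. So this homomorphism is definable. Consequently a definable $A$-module of finite length with an $A$-linear action of $G$ is a direct sum of modules linear over the rings $W_m(\K_j)$.

By (W2), the definable $A$-modules $eV$, $Re$ and $eR$ have finite length. Let $v_1,\dots,v_s$ generate $eV$, and put
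\[M=(Re)^s,\qquad M^*=\Hom_A(eR,eV).\]
The group $G$ acts $A$-linearly on $M$ by left multiplication, and on $M^*$ by $(gf)(x)=f(xg)$. Evaluation at generators of $eR$ identifies $M^*$ with a definable submodule of a finite power of $eV$.

The $G$-homomorphism $M\to V$ given by $(x_i)\mapsto\sum_ix_iv_i$ has image $ReV=I_GV=[G,V]$. The $G$-homomorphism $V\to M^*$ given by $v\mapsto(x\mapsto xv)$ has kernel $\{v:ReRv=0\}=C_V(G)$.
\end{proof}

\subsection{The Twist Analysis}

\begin{proof}[Proof of Theorem \ref{t:A}]
Here $T\leq B$ are a maximal torus and a Borel subgroup of $G$, defined over $\F_p$. We write $U=B'$, and $x_\alpha:\K_+\to U_\alpha$ for the root subgroups.

\begin{claim}
We may assume that $V$ has exponent $p^m$.
\end{claim}
\begin{proof}
Decompose $V$ by Macintyre's theorem. On a summand whose exponent is a power of a prime $\ell\neq p$, the $p$-group $B'$ acts as an $\ell$-group by Lemma \ref{l:UT}, hence trivially.

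On the divisible summand $D$, the group $B'$ acts unipotently, because $(D\rtimes B)'$ is nilpotent \cite[Corollary 9.9]{BN}. A unipotent automorphism of finite order of a divisible abelian group is trivial. So $B'$ centralises $D$ too.

The conjugates of $B'$ generate $G$. Hence $V=V_p+C_V(G)$, where $V_p$ is a submodule of $p$-power exponent. Replacing $V$ by $V_p$ changes neither $[G,V]$ nor $V/C_V(G)$.
\end{proof}

We shall use the following observation twice.
\begin{enumerate}
\item[$(*)$] Let $\LL$ be a definable field and $f:\K\to\LL$ a non-zero definable additive map. Suppose that $f(\alpha(t)a)=\chi(t)f(a)$ for a root $\alpha$ and some map $\chi:T\to\LL^\times$. Then $f=f(1)\varphi$ for a definable field isomorphism $\varphi:\K\to\LL$.
\end{enumerate}
Indeed $\alpha$ is onto $\K^\times$, so $f(1)\neq0$ and $f/f(1)$ is multiplicative. It is onto by Fact \ref{f:zilber}.

Note also that $T$ is diagonalisable in any definable linear representation over an infinite field of characteristic $p$. This is because $T_\infty$ is diagonalisable and has definable hull $T$.

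\begin{claim}
The fields $\K_j$ in the proof of Theorem \ref{t:B} are definably isomorphic to $\K$.
\end{claim}
\begin{proof}
Let $e_j$ be the identity of $A_j$ and $\mathfrak m_j$ its maximal ideal. Then $N=Re_j/Re_j\mathfrak m_j$ is a definable finite-dimensional $\K_j[G]$-module. The image of $e_j$ in $N$ is non-zero by Nakayama's lemma, and is fixed by $e\in I_G$. So $G$ acts non-trivially on $N$, and hence so does some $U_\alpha$.

This action of $U_\alpha$ is unipotent. Choose a $T$-eigenvector $v\notin C_N(U_\alpha)$ which is fixed by $U_\alpha$ modulo $C_N(U_\alpha)$. The map $a\mapsto(x_\alpha(a)-1)v$ is additive and non-zero. Take one of its non-zero coordinates in a basis of $T$-eigenvectors, and apply $(*)$.
\end{proof}

So $M$ and $M^*$ are linear over $W_m(\K)$. Embed the product of their linear automorphism groups as a closed subgroup of some $\GL_n(\K)$. The two actions give a definable homomorphism $\rho:G\to\GL_n(\K)$.

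\begin{claim}
There are definable automorphisms $\varphi_1,\dots,\varphi_r$ of $\K$ and a morphism of algebraic groups $\tilde\rho:G^r\to\GL_n(\K)$ such that $\rho=\tilde\rho\circ\Delta$ and $\Delta(G)$ is Zariski dense in $G^r$.
\end{claim}
\begin{proof}
Let $P_\alpha$ be the Zariski closure of $\rho(U_\alpha)$. It is connected and commutative of exponent $p$, so it is a vector group \cite[Chapter VII]{Serre2}. Its coordinate ring is therefore generated by additive functions. The Zariski closure of $\rho(T)$ is diagonalisable and normalises $P_\alpha$. So the space of additive functions is spanned by eigenvectors of this group.

For such an eigenvector $h$, apply $(*)$ to $a\mapsto h(\rho(x_\alpha(a)))$. It follows that the entries of all the matrices $\rho(x_\alpha(a))$ are polynomials in $\varphi_1(a),\dots,\varphi_r(a)$, for finitely many definable automorphisms $\varphi_i$.

If $\varphi_i=\varphi_j^{p^l}$ with $i\neq j$ and $l\geq0$, discard $\varphi_i$. After this, the subgroup
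\[\{(\varphi_1(a),\dots,\varphi_r(a)):a\in\K\}\]
is Zariski dense in $\K^r$. Otherwise it would be killed by a non-zero additive polynomial, against the linear independence of the distinct automorphisms $\varphi_i^{p^l}$.

Let $\Omega=U^-TU$ be the open cell of $G$. It is the product variety of the root subgroups and of the groups $h_\alpha(\K^\times)$, for $\alpha$ simple, where
\[h_\alpha(a)=n_\alpha(a)n_\alpha(1)^{-1},\qquad n_\alpha(a)=x_\alpha(a)x_{-\alpha}(-a^{-1})x_\alpha(a).\]
So $\Delta(\Omega)$ is dense in $\Omega^r$. Moreover there is a morphism $F$ from $\Omega^r$ to the $n\times n$ matrices with $F(\Delta(g))=\rho(g)$ for all $g\in\Omega$.

By density, $F(xy)=F(x)F(y)$ whenever $x$, $y$ and $xy$ lie in $\Omega^r$. Thus $F$ is a rational map into $\GL_n$ which is generically a homomorphism, and so it extends to a morphism of algebraic groups $\tilde\rho$. Finally $\tilde\rho\circ\Delta$ and $\rho$ agree on $\Omega$, which generates $G$.
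\end{proof}

By density, $\tilde\rho$ takes its values in the product of the two automorphism groups. This gives the required rational actions on $M$ and $M^*$. If $pV=0$, then $m=1$ throughout.

\begin{claim}
If $V$ is irreducible and non-trivial, it is a twisted tensor product.
\end{claim}
\begin{proof}
Here $V=[G,V]$ and $pV=0$, so there is a definable surjection $f:M\to V$ with $M$ a $\K$-vector space. Take a $\K[G]$-submodule $M_1$ minimal subject to $f(M_1)\neq0$, and a maximal submodule $M_2<M_1$. Then $f$ induces a surjection $L=M_1/M_2\to V$. By density, $L$ is a non-trivial irreducible rational $G^r$-module.

Suppose that the kernel $Z$ of this surjection is non-zero. Since $U$ acts unipotently, $Z$ meets $C_L(U)$ non-trivially. As $\Delta(U)$ is dense in $U^r$, the space $C_L(U)$ is the highest weight line. The torus $T$ acts on it through a non-trivial definable character, whose values generate $\K$ additively. So $Z$ contains this line, and then $Z=L$, a contradiction.

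Hence $V\simeq L$. An irreducible rational $G^r$-module is a tensor product of irreducible rational modules for the $r$ factors.
\end{proof}

This proves Theorem \ref{t:A}.
\end{proof}

\begin{remarks*}\
\begin{itemize}
\item One would like Theorem \ref{t:B} with no assumption on the semisimple part. We have not proved this. It would follow from the Cherlin--Zilber conjecture. Conversely, by the last two paragraphs of \S\ref{s:cell}, it would imply that conjecture for all simple groups with a non-trivial module of prime exponent.
\item We do not know whether divisibility of $G/G'$ is necessary. Without it, Proposition \ref{p:envelope} still applies. What remains open is the case of a nilpotent group of finite exponent, where no torus is available.
\item Nothing above decides whether a definable automorphism of $\K$ must be a power of the Frobenius map. If all of them are, then Theorem \ref{t:A} holds with $r=1$.
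\end{itemize}
\end{remarks*}

\end{document}
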